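\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bM}{\bar{M}}
\newcommand{\bpartial}{\bar{\partial}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Complex Monge-Amp\`ere Type Equations]
{Monge-Amp\`ere Type Equations on Hermitian Manifolds
without a Classical Subsolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the smooth solvability of
the Dirichlet problem for Donaldson's equation, and for related equations of
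Monge-Amp\`ere type, on Hermitian manifolds with arbitrary smooth boundary.
It involves a strict subsolution which is only continuous, and which takes the
boundary values only where the Levi form has a negative eigenvalue. We also
determine the manifolds on which the cone condition of Song and Weinkove can
replace the subsolution. Among K\"ahler manifolds and among surfaces they are
exactly those with weakly pseudoconvex boundary. This description fails for
Hermitian manifolds in every dimension $n \geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bM = M \cup \partial M$ be a compact connected complex manifold of
dimension $n \geq 2$ with nonempty smooth boundary. We fix on $\bM$ a
Hermitian metric $\omega$, a real $(1,1)$ form $\chi$ and functions $\psi > 0$
and $\varphi$, all smooth, and write
\[ dd^c = \frac{\sqrt{-1}}{2} \partial \bpartial, \qquad
   \chi_u = \chi + dd^c u, \qquad \Delta u = \tr_\omega dd^c u. \]
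Our subject is the Dirichlet problem
\begin{equation}
\label{eq}
 \chi_u^n = \psi \chi_u^{n-k} \wedge \omega^k, \;\; \chi_u > 0
 \;\; \mbox{on $\bM$}, \qquad u = \varphi \;\; \mbox{on $\partial M$},
\end{equation}
where $1 \leq k \leq n$. We call it {\em solvable} if it has a solution in
$C^\infty (\bM)$, which is then unique. The case $k = 1$ is Donaldson's
equation~\cite{Donaldson}, and $k = n$ is the complex Monge-Amp\`ere equation.

On closed K\"ahler manifolds, with $\chi$ K\"ahler and $\psi$ the appropriate
constant, Song and Weinkove~\cite{SW} ($k=1$) and Fang, Lai and Ma~\cite{FLM}
showed that the equation has a solution if and only if some function $\ul{u}$
satisfies the {\em cone condition}
\begin{equation}
\label{cone}
 \chi_{\ul{u}} > 0, \qquad
 n \chi_{\ul{u}}^{n-1} - (n-k) \psi \chi_{\ul{u}}^{n-k-1} \wedge \omega^k > 0.
\end{equation}
For $k=n$ this only means $\chi_{\ul{u}} > 0$. Sz\'ekelyhidi~\cite{Sz} developed
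the corresponding estimates for general equations on closed Hermitian manifolds.

For manifolds with boundary, Guan and Li~\cite{GL12} proved when $k = 1$ that
\begin{equation}
\label{GLest}
 \max_{\bM} |\nabla u| \leq C \big(1 + \max_{\partial M} |\nabla u|\big), \qquad
 \max_{\bM} |\Delta u| \leq C \big(1 + \max_{\partial M} |\Delta u|\big),
\end{equation}
with $C$ depending on the oscillation of $u$. The cone condition is enough for
\eqref{GLest}. To control the oscillation and the boundary terms, and so to
solve \eqref{eq}, they assume a {\em classical subsolution}: a function
$\ul{u} \in C^2 (\bM)$ with $\chi_{\ul{u}} > 0$,
$\chi_{\ul{u}}^n \geq \psi \chi_{\ul{u}}^{n-k} \wedge \omega^k$ and
$\ul{u} = \varphi$ on $\partial M$. Guan and Sun~\cite{GS} treated all $k$.

In the complex setting this hypothesis goes back to Guan~\cite{Guan98}, who
used it in place of the strict pseudoconvexity assumed in \cite{CKNS}. Later
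existence theorems for arbitrary boundary, such as \cite{GL10}, \cite{CP} and
the recent general result \cite{Dir}, also require a subsolution which is
$C^2$ at least near $\partial M$ and equals $\varphi$ on all of $\partial M$.
Yuan~\cite{Yuan} obtained subsolutions from cone conditions on products of a
closed manifold and a bordered Riemann surface. In the negative direction,
Bharali and Masanta~\cite{BM} showed that on weakly pseudoconvex domains
smooth data need not give $C^{1,1}$ solutions.

We shall show that much less than a classical subsolution is needed, and decide
when \eqref{cone} can take its place.

We view real $(1,1)$ forms as Hermitian forms on $T^{1,0}$. Let $A$ be such a
form at $x$ and $E \subset T^{1,0}_x$ a subspace. If $A|_E$ is positive, with
eigenvalues $\lambda_1, \ldots, \lambda_m$ relative to $\omega|_E$, put
\[ S (A|E) = \binom{n}{k}^{-1} \psi (x)
   \sum_{i_1 < \cdots < i_k} \frac{1}{\lambda_{i_1} \cdots \lambda_{i_k}}, \]
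an empty sum being $0$. Otherwise put $S (A|E) = + \infty$. We omit $E$ when
it is the whole space on which $A$ is given. Then the equation reads
$S (\chi_u) = 1$, and \eqref{cone} says that $S (\chi_{\ul{u}}|H) < 1$ for all
complex hyperplanes $H$.

For $0 < \eta < 1$ we say that $A$ has {\em margin} $\eta$ if
$S (A - \eta \omega) \leq 1 - \eta$. A function $v \in C^0 (\bM)$ is an
{\em $\eta$-subsolution} if $\chi_\phi (x)$ has margin $\eta$ whenever $\phi$
is $C^2$ near a point $x \in M$ at which $v - \phi$ has a local maximum. It is
a {\em strict subsolution} if this holds for some $\eta$. For $k = 1$, a strict
subsolution is the same as a continuous viscosity subsolution of the equation
with $\psi$ multiplied by some constant greater than $1$.

Let $\Sigma \subset \partial M$ be the open set where the Levi form has a
negative eigenvalue. The boundary is {\em pseudoconvex} if
$\Sigma = \emptyset$. For $p \in \partial M \setminus \Sigma$ let $Z_p$ be the
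kernel of the Levi form, and consider the pointwise condition
\begin{equation}
\label{null}
 S (\chi_\varphi | Z_p) < 1 \;\; \mbox{for all $p \in \partial M \setminus \Sigma$}.
\end{equation}
It depends on $\varphi$ only through $\varphi|_{\partial M}$, and it is void
where the Levi form is nondegenerate. Our main result puts no restriction on
$\partial M$.

\begin{theorem}
\label{thm1}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Problem~\eqref{eq} is solvable.
\item[(ii)] Condition \eqref{null} holds, and there is a strict subsolution
$v \in C^0 (\bM)$ with $v \leq \varphi$ on $\partial M$ and $v = \varphi$ on
$\Sigma$.
\item[(iii)] Condition \eqref{null} holds, and there is $\eta > 0$ such that,
for every $\beta > 0$, some $\eta$-subsolution $v$ satisfies $v \leq \varphi$
on $\partial M$ and $v \geq \varphi - \beta$ on $\Sigma$.
\end{enumerate}
\end{theorem}

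No modulus of continuity is assumed for $v$, so comparison with $v$ gives no
bound for the boundary terms in \eqref{GLest}. Bounding the first of them is
the main step of the proof. Strictness cannot be omitted, even for subsolutions
in $C^\infty (M) \cap C^{1,1/2} (\bM)$; see Section~\ref{sec-ex}.

Our second result is a Song--Weinkove theorem for manifolds with boundary.

\begin{theorem}
\label{thm2}
Suppose that $\partial M$ is pseudoconvex and that $\bM$ carries a Hermitian
metric $\vartheta$ with $dd^c \vartheta = 0$ and $dd^c \vartheta^2 = 0$. Such a
metric exists if $\bM$ is K\"ahler or if $n = 2$. Then \eqref{eq} is solvable
if and only if \eqref{null} holds and some $\ul{u} \in C^2 (\bM)$ satisfies
\eqref{cone} on $\bM$. In particular, it is solvable if and only if
\eqref{cone} holds for some $\ul{u} \in C^2 (\bM)$ equal to $\varphi$ on
$\partial M$.
\end{theorem}

Here $\vartheta$ is unrelated to the data. The forms $\omega$, $\chi$ need not
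be closed, $\psi$ need not be constant, and the boundary may be Levi flat. For
$k = n$ it follows that on a compact K\"ahler manifold with pseudoconvex
boundary every volume form is $(\omega + dd^c u)^n$ for a K\"ahler potential
$u$ vanishing on the boundary.

One would like the last statement of Theorem~\ref{thm2} to hold on every
Hermitian manifold, as \eqref{GLest} does. It does not, and we can say exactly
where it holds. For fixed $\omega$ and $k$, we say that {\em the cone condition
suffices on $\bM$} if \eqref{eq} is solvable for all $\chi, \psi, \varphi$
such that \eqref{cone} holds for some $\ul{u} \in C^2 (\bM)$ equal to $\varphi$
on $\partial M$.

A positive current of bidimension $(1,1)$ on $\bM$ is a functional
$T (A) = \int_{\bM} \langle \tau, A \rangle \, d\mu$ on continuous $(1,1)$
forms. Here $\mu$ is a finite positive measure and $\tau$ is a measurable field
of semipositive $(1,1)$ vectors with $\langle \tau, \omega \rangle = 1$. We
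call $T$ {\em degenerate} if $\tau$ has rank less than $n$ at $\mu$-almost
every point.

\begin{theorem}
\label{thm3}
The cone condition suffices on $\bM$ if and only if
\begin{enumerate}
\item[(a)] $\partial M$ is pseudoconvex, and
\item[(b)] every positive current of bidimension $(1,1)$ on $\bM$ which
vanishes on $dd^c C^\infty (\bM)$ is degenerate.
\end{enumerate}
If $\bM$ is K\"ahler or $n = 2$, then {\rm (a)} implies {\rm (b)}. For every
$n \geq 3$ there is a manifold $\bM$ with real analytic Levi flat boundary on
which {\rm (b)} fails.
\end{theorem}

These criteria are analytic. We do not obtain a criterion in terms of
intersection numbers, like those of Chen~\cite{Chen} and Song~\cite{Song} for
closed K\"ahler manifolds.

Section~\ref{sec-P} contains the quoted results and some lemmas. In
Section~\ref{sec-T} we estimate the complex tangential part of $\chi_u$ on the
boundary, and in Section~\ref{sec-G} the gradient. Theorem~\ref{thm1} is proved
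in Section~\ref{sec-E}. Theorems~\ref{thm2} and \ref{thm3} are proved in
Section~\ref{sec-C}, apart from the examples, which are in Section~\ref{sec-ex}.

\section{Preliminaries}
\label{sec-P}

We use the following results. Parts (1) and (2) are due to Guan and
Li~\cite{GL12}, \cite{GL10} for $k = 1, n$ and to Guan and Sun~\cite{GS} in
general. Part (3) is contained in \cite[Theorem 1.1]{GL10}.

\begin{theorem}
\label{known}
Let $\ul{u} \in C^\infty (\bM)$ satisfy $S (\chi_{\ul{u}}) \leq 1$ on $\bM$.
\begin{enumerate}
\item If $\ul{u} = \varphi$ on $\partial M$, then \eqref{eq} is solvable.
\item Whatever the boundary values of $\ul{u}$, smooth solutions satisfy the
first estimate in \eqref{GLest}. The constant depends only on $(\bM, \omega)$,
$\psi$, $\ul{u}$, a positive lower bound for $\chi_{\ul{u}}$, bounds for $\chi$
and its derivatives, and a bound for $\sup u - \inf u$.
\item For $k = n$, part {\rm (1)} remains true when $\psi = \psi (z, u)$ is
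smooth, positive and nondecreasing in $u$, the hypothesis being
$\chi_{\ul{u}} > 0$, $\chi_{\ul{u}}^n \geq \psi (z, \ul{u}) \omega^n$.
\end{enumerate}
\end{theorem}

On positive forms $S^{-1/k}$ is concave and homogeneous of degree one. Each
$S (\cdot|E)$ is convex and nonincreasing, so the forms with a given margin
make up a convex set which is stable under adding semipositive forms. By
interlacing of eigenvalues, $S (A|E) \leq S (A|E')$ if $E \subset E'$, and
$S (A|E) < S (A)$ if $A > 0$ and $E$ is a proper subspace.

We shall often use the following observation. If $A$ has margin $\eta$ at $x$,
and $A'$ is a form at a nearby point such that $A' \geq A - \eta I/2$ as
matrices in unitary frames, then $A'$ has margin $\eta/2$. How near the point
must be depends only on $\eta$ and $\psi$, not on the size of $A$.

\begin{lemma}
\label{alg}
{\rm (1)} If $P \geq 0$ on $E$ has kernel $Z$ and $A|_Z > 0$, then
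$S (A + sP|E)$ decreases to $S (A|Z)$ as $s \to \infty$.

{\rm (2)} If $A$ is a continuous form on $\bM$ with $S (A|H) < 1$ for all
hyperplanes $H$, there is $R$ such that $S (A + P) < 1$ whenever $P \geq 0$
and $\tr_\omega P \geq R$.
\end{lemma}

\begin{proof}
In (1), $\dim Z$ of the eigenvalues converge to those of $A|_Z$ and the others
tend to $+\infty$. In (2), the largest eigenvalue of $A + P$ is at least $R/n$.
The other eigenvalues dominate the $n-1$ smallest eigenvalues of $A$, which are
the eigenvalues of $A$ on a hyperplane.
\end{proof}

The next lemma combines Richberg's gluing~\cite{Richberg} with inward
translations, as in Forn{\ae}ss and Wiegerinck~\cite{FW}.

\begin{lemma}
\label{approx}
If there is an $\eta$-subsolution $v$, then there is $v_0 \in C^\infty (\bM)$
such that $\chi_{v_0}$ has margin $\eta/2$ on $\bM$.
\end{lemma}

\begin{proof}
Cover $\bM$ by finitely many small holomorphic charts $U_\alpha$. For each of
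them choose a constant vector $e_\alpha$, pointing strictly inward if
$\ol{U}_\alpha$ meets $\partial M$. For small $t > 0$ let $v_\alpha$ be the
mollification of $v (\cdot + t e_\alpha)$ at scale $t^2$. It is smooth on
$\ol{U}_\alpha$ and converges uniformly to $v$ as $t \to 0$.

Fix $x \in U_\alpha$. Let $\mathcal{K}$ be the closed convex set of matrices
$Q$ for which $\chi (x) + Q$ has margin $3\eta/4$ at $x$. At interior points in
a ball of fixed radius about $x$, we have $dd^c v \in \mathcal{K}$ in the
viscosity sense. The sup-convolutions of $v$ are semiconvex and satisfy this
inclusion almost everywhere. By Jensen's inequality their mollifications
satisfy it everywhere. In the limit we see that $\chi_{v_\alpha} (x)$ has
margin $3\eta/4$.

Take $\theta_\alpha \in C_c^\infty (U_\alpha)$ with
$0 \leq \theta_\alpha \leq 1$ such that the sets $\{\theta_\alpha = 1\}$ cover
$\bM$. Choose $a > 0$ with $a \, dd^c \theta_\alpha \geq - \eta \omega/4$, and
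then $t$ with $|v_\alpha - v| < a/4$. A regularized maximum $v_0$ of the
functions $v_\alpha + a \theta_\alpha$, with small parameter, is smooth on
$\bM$. Its complex Hessian dominates a convex combination of theirs.
\end{proof}

Fix a smooth defining function $\rho$ of $\partial M$, negative in $M$. For $x$
near $\partial M$ let $\pi (x)$ be the nearest boundary point, and set
\[ H_x = \ker \partial \rho (x), \qquad
   A (x, s) = (\chi_\varphi + s \, dd^c \rho)|_{H_x}, \quad s \in \bR. \]
At $p \in \partial M$ the form $dd^c \rho|_{H_p}$ is the Levi form, and
\begin{equation}
\label{tang}
 \chi_{\varphi + \sigma \rho}|_{H_p} = A (p, \sigma (p))
 \;\; \mbox{for every $\sigma \in C^\infty (\bM)$}.
\end{equation}
The set $I_p = \{s : S (A (p,s)) < 1\}$ is an interval, and the condition
$s \in I_p$ is open in $(p, s)$. Hence local choices of $s \in I_p$ can be
patched by a partition of unity.

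Our barriers are the functions
\[ b_K = \varphi - \frac{1}{N} \log (1 + N K |\rho|), \]
modelled on the function $-\log |\rho|$ in Oka's lemma. They satisfy
\begin{equation}
\label{bK}
 \chi_{b_K} = \chi_\varphi + s \, dd^c \rho + N s^2 |\partial \rho|^2,
 \qquad s = \frac{K}{1 + N K |\rho|},
\end{equation}
where $|\partial \rho|^2$ is the form $\xi \mapsto |\partial \rho (\xi)|^2$.
Note that $s |\rho| \leq 1/N$, while $b_K \to - \infty$ in $M$ as
$K \to \infty$.

\begin{lemma}
\label{barrier}
For $0 < \kappa < 1$ there is $N$ with the following property. Let $K \geq 2$,
$|\rho (x)| \leq 1/(2N)$, and let $s = s (x)$ be as in \eqref{bK}. If
$A (\pi (x), s)$ has margin $\kappa$, then $S (\chi_{b_K}) < 1$ at $x$.
\end{lemma}

\begin{proof}
We have $s \geq 1$. In a smooth unitary frame of the bundle $H$,
\[ |A (x,s) - A (\pi (x), s)| \leq C s |\rho (x)| \leq C/N. \]
So $A (x,s)$ has margin $\kappa/2$ when $N$ is large. The remaining entries of
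$\chi_\varphi + s \, dd^c \rho$ are bounded by $Cs$. By the Cauchy--Schwarz
inequality, $\chi_{b_K}$ dominates the block diagonal form
\[ \big(A (x,s) - \kappa I/4\big) \oplus R, \qquad R = (c N - C/\kappa) s^2, \]
on $H_x \oplus H_x^\perp$, where $c > 0$. Therefore
$S (\chi_{b_K}) \leq 1 - \kappa/2 + C \kappa^{1-k}/R < 1$ for large $N$.
\end{proof}

\section{Tangential estimates on the boundary}
\label{sec-T}

In this section and the next we assume (iii) of Theorem~\ref{thm1}. We also
assume that for each $j \geq 1$ problem \eqref{eq}, with $\chi$ replaced by
$\chi^j = \chi + \omega/j$, has a solution $u_j \in C^\infty (\bM)$.

Let $\cV$ be the family of $\eta$-subsolutions which are at most $\varphi$ on
$\partial M$, and let $V = \sup_{v \in \cV} v$. The maximum principle gives
\begin{equation}
\label{C0}
 - C \leq V \leq u_{j+1} \leq u_j \leq u_1.
\end{equation}
The function $V$ is lower semicontinuous and equals $\varphi$ on $\ol{\Sigma}$.
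Thus
\begin{equation}
\label{Vcont}
 \lim_{x \to p} (u_1 - V) (x) = 0 \;\; \mbox{for $p \in \ol{\Sigma}$}.
\end{equation}
Write $u_j = \varphi + \sigma_j \rho$ with $\sigma_j \in C^\infty (\bM)$. By
\eqref{C0}, $\sigma_j$ is nondecreasing in $j$.

\begin{lemma}
\label{slope}
For every $p \in \Sigma$ and every $j$ there is $s \geq \sigma_j (p)$ such
that $A (p, s)$ has margin $\eta/2$.
\end{lemma}

\begin{proof}
Take coordinates centered at $p$ and let $\beta > 0$ be small. Choose
$r \leq \beta$ such that $\sigma_j > \sigma_j (p) - \beta$ on
$D = \bM \cap \{|z| \leq r\}$, and then $v \in \cV$ with
$v (p) > \varphi (p) - \beta r^2$. Put
\[ \phi_0 = \varphi + (\sigma_j (p) - \beta) \rho + \beta |z|^2, \qquad
   \phi = \phi_0 + \frac{\lambda}{|\rho|}. \]
Since $v \leq u_j$, we have $v - \phi_0 \leq - \beta r^2$ where $|z| = r$. On
the other hand $v - \phi_0 > - \beta r^2$ near $p$. For small $\lambda > 0$ the
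function $v - \phi$, which tends to $- \infty$ at $\partial M$, therefore
attains its maximum over $D$ at a point $x \in M$ with $|z (x)| < r$. It
follows that
\[ \chi_\phi|_{H_x} = A (x, s) + O (\beta), \qquad
   s = \sigma_j (p) - \beta + \frac{\lambda}{\rho (x)^2}, \]
has margin $\eta$.

Now let $\beta \to 0$, so that $x \to p$. The forms above are positive and the
Levi form has a negative eigenvalue at $p$, so the numbers $s$ stay bounded.
Any limit point has the required properties.
\end{proof}

In particular $I_p \neq \emptyset$ for $p \in \Sigma$. At the other boundary
points $I_p \neq \emptyset$ by \eqref{null} and Lemma~\ref{alg}(1). Choose a
smooth function $s$ with $s (p) \in I_p$ on $\partial M$ and replace $\varphi$
by $\varphi + s \rho$. This does not change the boundary values. By
\eqref{tang} and compactness we may thus assume from now on that, for some
$0 < \kappa \leq \eta/2$, the form $A (p, 0)$ has margin $\kappa$ for all
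$p \in \partial M$.

\begin{proposition}
\label{tangential}
Let $p \in \partial M$ and $s \geq 0$. If $p \notin \Sigma$, or if
$s \leq \sigma_j (p)$ for some $j$, then $A (p,s)$ has margin $\kappa$.
\end{proposition}

\begin{proof}
If $p \notin \Sigma$, then $A (p,s) \geq A (p,0)$. Otherwise $A (p,s)$ is a
convex combination of $A (p,0)$ and the form given by Lemma~\ref{slope}.
\end{proof}

\section{Gradient estimates}
\label{sec-G}

The purpose of this section is to prove the following bound.

\begin{proposition}
\label{grad}
There is a constant $C$ such that $|\nabla u_j| \leq C$ on $\bM$ for all $j$.
\end{proposition}

Let $\Lambda_j = 1 + \max_{\partial M} |\sigma_j|$. The function $v_0$ of
Lemma~\ref{approx} is a subsolution for every $\chi^j$. By \eqref{C0} and
Theorem~\ref{known}(2),
\begin{equation}
\label{lin}
 |\nabla u_j| \leq C \Lambda_j \;\; \mbox{on $\bM$}.
\end{equation}

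The barrier $b_K$ fails to be a subsolution near $\Sigma$ when $K$ is large. We
shall see that it is nevertheless a subsolution at the point where the maximum
principle is applied. The reason is that $u_j$ is almost convex in the normal
direction, so a large slope in the interior forces an equally large slope on
the boundary, where Proposition~\ref{tangential} applies.

\begin{lemma}
\label{convex}
For every $p \in \ol{\Sigma}$,
\[ \limsup_{x \to p} \; \sup_j \;
   \frac{\sigma_j (x) - \sigma_j (\pi (x))}{\Lambda_j} \leq 0. \]
\end{lemma}

\begin{proof}
Choose holomorphic coordinates centered at $p$ in which
$- \rho = \operatorname{Re} z_n + O (|z|^2)$. Let $X$ be the derivative in one
of the $2n-1$ real coordinate directions tangent to $\partial M$ at $p$. We
first show that
\begin{equation}
\label{Xu}
 \lim_{x \to p} \; \sup_j \; \frac{|X (u_j - \varphi) (x)|}{\Lambda_j} = 0.
\end{equation}

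Let $F = S^{-1/k}$ and let $\cL f = F^{a\bar{b}} f_{a\bar{b}}$ be its
linearization at $\chi^j_{u_j}$. Put $\cF = F^{a\bar{b}} \omega_{a\bar{b}}$. By
concavity and homogeneity, $F^{a\bar{b}} B_{a\bar{b}} \geq F (B)$ for all
$B > 0$, with equality for $B = \chi^j_{u_j}$. Hence
$\cF \geq F (\omega) \geq c > 0$, and every $v \in \cV$ satisfies
$\cL (v - u_j) \geq \eta \cF$ in the viscosity sense. For a small $\gamma > 0$,
independent of $j$ and $v$, the function $\Psi = u_j - v + \gamma |z|^2$
therefore satisfies
\[ \Psi \geq \gamma |z|^2, \qquad \cL \Psi \leq - \eta \cF/2, \]
the latter again in the viscosity sense.

Since $F$ is monotone and homogeneous in the metric, its partial derivatives in
$z$ are bounded by $CF$. Differentiating the equation gives
$|\cL X (u_j - \varphi)| \leq C \cF$. On $\partial M$ we have
$|X (u_j - \varphi)| = |\sigma_j X \rho| \leq C \Lambda_j |z|$. Using
\eqref{lin} where $|z| = r$, we obtain from the maximum principle
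\[ |X (u_j - \varphi)| \leq C_1 \Lambda_j \big(r + r^{-2} \Psi\big)
   \;\; \mbox{on $\bM \cap \{|z| \leq r\}$} \]
for all small $r$, with $C_1$ independent of $r$, $j$ and $v$. Taking the
infimum over $v$, we may replace $\Psi$ by $u_1 - V + \gamma |z|^2$. We now let
$x \to p$, use \eqref{Vcont}, and let $r \to 0$. This proves \eqref{Xu}.

Next let $x_i \in M$ tend to $p$ and let $j = j (i)$ be arbitrary. Put
$p_i = \pi (x_i)$, $d_i = |\rho (x_i)|$ and
\[ \delta_i (\zeta) = - \frac{\rho (p_i + d_i \zeta)}{d_i}, \qquad
   w_i (\zeta) = \frac{(u_j - \varphi) (p_i + d_i \zeta)}{\Lambda_j d_i}. \]
With $\rho$ extended smoothly in the chart, $\delta_i \to \operatorname{Re} \zeta_n$
locally in $C^2$. The functions $w_i$ are defined where $\delta_i \geq 0$,
vanish where $\delta_i = 0$, and are uniformly Lipschitz by \eqref{lin}. As
$\chi^j_{u_j} > 0$, their Euclidean Laplacians satisfy
$\Delta_0 w_i \geq - C d_i$.

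Pass to a subsequence along which $w_i \to w$ locally uniformly and
$\sigma_j (x_i)/\Lambda_j \to \alpha$. By \eqref{Xu}, $w$ depends only on
$\operatorname{Re} \zeta_n$. It is subharmonic, hence convex in this variable.
It takes the value $0$ at $0$ and, since $|x_i - p_i| \leq C d_i$, the value
$- \alpha$ at $1$. Consequently
\[ w \leq - \alpha \operatorname{Re} \zeta_n
   \;\; \mbox{for $0 \leq \operatorname{Re} \zeta_n \leq 1$}. \]

For $\beta > 0$ consider, on the set $\{|\zeta| \leq 1, \; \delta_i \geq 0\}$,
the function
\[ \Phi_i = w_i + \alpha \delta_i
   - \beta \big(|\zeta|^2 + 4 n \delta_i (2 - \delta_i)\big). \]
For large $i$ we have $\Delta_0 \Phi_i \geq 4 n \beta - o (1) > 0$. Moreover
$\Phi_i \leq 0$ where $\delta_i = 0$, and $\Phi_i \leq - \beta + o (1)$ where
$|\zeta| = 1$. So $\Phi_i \leq 0$. Since $\Phi_i (0) = 0$, the inner normal
derivative at $0$ is nonpositive, that is,
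\[ \sigma_j (p_i)/\Lambda_j \geq \alpha - 8 n \beta. \]
As $\beta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{grad}]
By \eqref{lin} and $\sigma_j \geq \sigma_1$, it is enough to bound the
nondecreasing sequence $K_j = \frac{1}{2} \max_{\partial M} \sigma_j$. Suppose
that $K_j \to \infty$. Then $\Lambda_j \leq 3 K_j$ for large $j$.

Let $N$ be given by Lemma~\ref{barrier} for the margin $\kappa/2$. The function
$b_{K_j} - u_j$ vanishes on $\partial M$, and it takes positive values near a
boundary point where $\sigma_j = 2 K_j$. So its maximum over
$\{|\rho| \leq 1/(2N)\}$ is positive. Let it be attained at $x_j \in M$, and put
$d_j = |\rho (x_j)|$, $p_j = \pi (x_j)$. Then
\begin{equation}
\label{touch}
 \frac{1}{N} \log (1 + N K_j d_j) < d_j \sigma_j (x_j)
 \leq (\varphi - V) (x_j).
\end{equation}
The right side is bounded, so $d_j \to 0$ and $x_j$ is a local maximum point.
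There $\chi_{b_{K_j}} \leq \chi^j_{u_j}$, whence $S (\chi_{b_{K_j}}) \geq 1$. By
Lemma~\ref{barrier},
\begin{equation}
\label{fail}
 A (p_j, s_j) \mbox{ does not have margin } \kappa/2, \qquad
 s_j = \frac{K_j}{1 + N K_j d_j}.
\end{equation}

Proposition~\ref{tangential} now shows that $p_j \in \Sigma$. Along a
subsequence, $x_j \to p \in \ol{\Sigma}$. By \eqref{Vcont} the right side of
\eqref{touch} tends to $0$. Hence $K_j d_j \to 0$, and \eqref{touch} gives
$\sigma_j (x_j) \geq (1 - o (1)) K_j$. By Lemma~\ref{convex},
\[ \sigma_j (p_j) \geq (1 - o (1)) K_j. \]
Since $s_j \leq K_j$, we can write $s_j = \lambda_j s_j'$ with
$0 \leq s_j' \leq \sigma_j (p_j)$, $\lambda_j \geq 1$ and $\lambda_j \to 1$. By
Proposition~\ref{tangential} the form $A (p_j, s_j')$ has margin $\kappa$, and
in particular it is positive. Therefore
\[ A (p_j, s_j) = \lambda_j A (p_j, s_j') - (\lambda_j - 1) A (p_j, 0)
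   \geq A (p_j, s_j') - o (1) I. \]
This contradicts \eqref{fail} for large $j$.
\end{proof}

\section{Existence of solutions}
\label{sec-E}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $u$ solve \eqref{eq}. By \eqref{tang}, $\chi_u$ and $\chi_\varphi$ agree on
the proper subspace $Z_p$, which gives \eqref{null}. Let $\cL$ be the
linearization of $S^{-1/k}$ at $\chi_u$, and solve $\cL f = 1$ with $f = 0$ on
$\partial M$. For small $a > 0$ the function $u + a f$ is a strict subsolution.
Thus (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii). By Theorem~\ref{known}(1), the problem for $\chi + t \omega$ is
solvable when $t$ is large, and solvability for one value of $t$ implies
solvability for all larger values. Let $t_0 \geq 0$ be the infimum of the
positive $t$ for which it is solvable. It suffices to find
$\ul{u} \in C^\infty (\bM)$ with
\[ S (\chi_{\ul{u}} + t_0 \omega) < 1 \;\; \mbox{on $\bM$}, \qquad
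   \ul{u} = \varphi \;\; \mbox{on $\partial M$}. \]
Indeed, the problem is then solvable for all $t$ near $t_0$, so $t_0 = 0$ and
(i) holds. We replace $\chi$ by $\chi + t_0 \omega$. This preserves (iii) and
puts us in the setting of Sections~\ref{sec-T} and \ref{sec-G}.

By Proposition~\ref{grad}, the function
\[ \bar{\sigma} (p) = \max \Big\{0, \; \limsup_{x \to p} \, \sup_j \sigma_j (x)\Big\},
   \qquad p \in \partial M, \]
is finite, and it is upper semicontinuous. We claim that
$\bar{\sigma} (p) \in I_p$. This is clear if $p \notin \Sigma$ or
$\bar{\sigma} (p) = 0$. Otherwise, since the $\Lambda_j$ are bounded,
Lemma~\ref{convex} provides boundary points $p_i \to p$, indices $j (i)$ and
numbers $s_i \to \bar{\sigma} (p)$ with $0 \leq s_i \leq \sigma_{j(i)} (p_i)$.
By Proposition~\ref{tangential} and passage to the limit,
$A (p, \bar{\sigma} (p))$ has margin $\kappa/2$. The claim follows.

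A partition of unity now gives $s \in C^\infty (\bM)$ with
$s (p) > \bar{\sigma} (p)$ and $s (p) \in I_p$ for all $p \in \partial M$. Put
$b = \varphi + s \rho + R \rho^2$. By \eqref{tang}, Lemma~\ref{alg}(1) and
compactness, $S (\chi_b) < 1$ on $\partial M$ if $R$ is large. Hence there are
$\gamma, \delta > 0$, independent of $j$, such that
\[ S (\chi_b) < 1, \qquad b \leq u_j - \gamma |\rho|
   \qquad \mbox{on $\{|\rho| \leq \delta\}$}. \]

Subtract a constant from the function $v_0$ of Lemma~\ref{approx} so that
$v_0 < \varphi$, and let $w = (1 - a) u_j + a v_0$. By \eqref{C0} we can fix
$a > 0$ so small that $w > b$ on $\{|\rho| = \delta\}$ for all $j$. On
$\partial M$ we have $w < b$. Since
\[ \chi_w = (1 - a) \chi^j_{u_j}
   + a \Big(\chi_{v_0} - \frac{1-a}{a j} \, \omega\Big), \]
convexity gives $S (\chi_w) < 1$ on $\bM$ for large $j$. We take $\ul{u}$ to be
a regularized maximum of $b$ and $w$ on $\{|\rho| \leq \delta\}$, and $w$
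elsewhere.
\end{proof}

\section{The cone condition}
\label{sec-C}

We shall work with the following property of $\bM$, which does not depend on
the metric or on $k$:
\begin{enumerate}
\item[(P)] for all $\epsilon, R > 0$ there is $h \in C^\infty (\bM)$ with
$dd^c h \geq - \epsilon \omega$ and $\Delta h \geq R$.
\end{enumerate}
By scaling and the inequality of arithmetic and geometric means, (P) holds if
for some metric $\vartheta$ and every $t \geq 1$ there is
$h \in C^\infty (\bM)$ with
\begin{equation}
\label{big}
 \vartheta_h = \vartheta + dd^c h > 0, \qquad \vartheta_h^n \geq t \vartheta^n.
\end{equation}

\begin{lemma}
\label{Plemma}
Suppose that $\partial M$ is pseudoconvex and {\rm (P)} holds. If \eqref{null}
holds and $\ul{u} \in C^2 (\bM)$ satisfies \eqref{cone}, then \eqref{eq} is
solvable. If $\ul{u} = \varphi$ on $\partial M$, then \eqref{null} follows from
\eqref{cone}.
\end{lemma}

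\begin{proof}
Apply Lemma~\ref{alg}(2) to $A = \chi_{\ul{u}} - \epsilon \omega$, with
$\epsilon$ small, and to $P = \epsilon \omega + dd^c h$ with $h$ as in (P). It
shows that $\ul{u} + h - C$ is a strict subsolution, so Theorem~\ref{thm1}
applies. The last assertion follows from \eqref{tang}, since $Z_p \subset H_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $n = 2$, we take $\vartheta = f \omega$ where $dd^c (f \omega) = 0$ and
$f = 1$ on $\partial M$. This is a Dirichlet problem for the adjoint of
$\Delta$. The adjoint has the same positive principal eigenvalue as $\Delta$,
so the solution exists and is positive.

The conditions in the theorem are necessary, because a solution satisfies
\eqref{cone}. For the converse, by Lemma~\ref{Plemma} it is enough to prove
\eqref{big}.

We start with a uniform estimate, by the method of Yau~\cite{Yau}. Suppose that
$h \in C^\infty (\bM)$ vanishes on $\partial M$, that $\vartheta_h > 0$, and
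that $\vartheta_h^n \leq t \vartheta^n$. Our hypothesis gives
$dd^c \vartheta^m = 0$ for all $m$. So the form
\[ \Theta = \sum_{m=0}^{n-1} \vartheta_h^m \wedge \vartheta^{n-1-m}
   \geq \vartheta^{n-1} \]
is $dd^c$-closed. For $q \geq 2$ the function $|h|^q$ vanishes on $\partial M$
together with its gradient, and Stokes' theorem gives
$\int_M dd^c |h|^q \wedge \Theta = 0$. As
$dd^c h \wedge \Theta = \vartheta_h^n - \vartheta^n$, we obtain
\[ \int_M \big|\nabla |h|^{q/2}\big|^2 \, \vartheta^n
   \leq C q t \int_M |h|^{q-1} \, \vartheta^n. \]
We use the Sobolev inequality for functions vanishing on $\partial M$. The case
$q = 2$ bounds $h$ in $L^2$, and Moser iteration then yields $|h| \leq C_t$,
where $C_t$ depends only on $t$ and $(\bM, \vartheta)$.

Choose a smooth nondecreasing function $f$ on $\bR$ which equals $2^{-n}$ on
$(- \infty, - C_t - 1]$ and $t$ on $[- C_t, \infty)$. Consider the problem
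\begin{equation}
\label{aux}
 \vartheta_h^n = f (h) \vartheta^n, \;\; \vartheta_h > 0 \;\; \mbox{on $\bM$},
 \qquad h = 0 \;\; \mbox{on $\partial M$}.
\end{equation}
By pseudoconvexity,
\[ dd^c \rho (\xi, \bar{\xi}) \geq - C |\rho| |\xi|^2 - C |\xi| |\partial \rho (\xi)|
   \;\; \mbox{on $\bM$}. \]
Let $b = - N^{-1} \log (1 + N K |\rho|)$. It follows, as in \eqref{bK}, that for
a fixed large $N$ and all $K > 0$,
\[ \vartheta_b \geq \frac{1}{2} \vartheta + \frac{N}{2} s^2 |\partial \rho|^2,
   \qquad s = \frac{1}{K^{-1} + N |\rho|}. \]
So there is $\delta > 0$ such that $\vartheta_b^n \geq t \vartheta^n$ on
$\{|\rho| \leq \delta\}$ for all large $K$. Increasing $K$, we also have
$b \leq - C_t - 1$ on $\{|\rho| \geq \delta\}$. Then $b$ is a subsolution of
\eqref{aux}, and Theorem~\ref{known}(3) gives a solution $h$. By the uniform
estimate, $f (h) = t$. This proves \eqref{big}.
\end{proof}

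\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that the cone condition suffices on $\bM$. We first prove (a). Fix
$c > 1$ with $c (n-k) < n$, and a nonzero function $f_0 \geq 0$ in
$C_c^\infty (M)$. For $\epsilon > 0$ take
\[ f = f_0 + \epsilon, \qquad \chi = f \omega, \qquad \psi = c f^k,
   \qquad \varphi = 0. \]
Then $S (\chi|H) = c (n-k)/n < 1$ for every hyperplane $H$, so there is a
solution $u = \sigma \rho$. By the convexity and unitary invariance of $S$, we
have $\tr_\omega \chi_u \geq n \psi^{1/k}$, and so
$\Delta u \geq n (c^{1/k} - 1) f_0$. The Hopf lemma gives
$\sigma \geq \sigma_0 > 0$ on $\partial M$, with $\sigma_0$ independent of
$\epsilon$. At $p \in \partial M$ the form
$\epsilon \omega + \sigma \, dd^c \rho$ is positive on $H_p$. Letting
$\epsilon \to 0$ proves (a).

Next let $T$ be a current as in (b). Let $S_1$ be the function $S$ for
$\psi = 1$, and put
\[ m (x) = \inf \{\langle \tau (x), B \rangle : S_1 (B) \leq 1\}. \]
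Let $A$ be a smooth form with $S_1 (A|H) < 1$ for all hyperplanes $H$, and let
$f > 0$ be smooth. The problem with $\chi = f A$, $\psi = f^k$, $\varphi = 0$
has a solution $u$, and $S_1 (\chi_u/f) = 1$. Thus
\[ \int f \langle \tau, A \rangle \, d\mu = T (\chi_u) \geq \int f m \, d\mu. \]
As $f$ is arbitrary, $\langle \tau, A \rangle \geq m$ almost everywhere. Using a
countable dense family of such $A$, we find that at almost every $x$ this
inequality holds for all forms $A$ at $x$ with $\max_H S_1 (A|H) < 1$.

If $\tau (x)$ had rank $n$ at such a point, the infimum $m (x)$ would be
attained at some $B > 0$, and it would be positive. For small $a > 0$ the form
$A = (1 - a) B$ satisfies $\max_H S_1 (A|H) < 1$ and
$\langle \tau (x), A \rangle < m (x)$. This contradiction proves (b).

Conversely, assume (a) and (b). By Lemma~\ref{Plemma} it is enough to prove
\eqref{big} with $\vartheta = \omega$. We use duality in the manner of Harvey
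and Lawson~\cite{HL}. Let $\mathcal{O}$ be the open convex set of continuous
forms $B > 0$ on $\bM$ with $B^n > t \omega^n$. Suppose that it does not meet
$\omega + dd^c C^\infty (\bM)$. The Hahn--Banach theorem gives a functional
$T \neq 0$ which vanishes on $dd^c C^\infty (\bM)$ and satisfies
$T (B) > T (\omega)$ for all $B \in \mathcal{O}$. Since $\mathcal{O}$ is stable
under adding semipositive forms, $T$ is a positive current. By (b) it is
degenerate.

Let $\{B_i\}$ be a dense sequence in $\mathcal{O}$. Degeneracy gives
$\inf_i \langle \tau, B_i \rangle = 0$ almost everywhere, so for some $l$,
\[ \int \min_{i \leq l} \langle \tau, B_i \rangle \, d\mu < T (\omega). \]
Approximate in $L^1 (\mu)$ a measurable partition realizing the minimum by a
continuous partition of unity $\{\theta_i\}$. Then $B = \sum \theta_i B_i$
belongs to $\mathcal{O}$ and $T (B) < T (\omega)$, a contradiction.

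If $\bM$ is K\"ahler or $n = 2$, Theorem~\ref{thm2} and the equivalence just
proved show that (a) implies (b). The last assertion is
Proposition~\ref{example} below.
\end{proof}

\section{Examples}
\label{sec-ex}

We first show that strictness is needed in Theorem~\ref{thm1}. Let
$M = \{1 < |z|^2 < 2\} \subset \bC^n$ with the Euclidean metric, and let
$k = 1$, $\chi = 0$, $\psi = n$. Define $y (r) \in [n-1, n)$ and $u$ by
\[ \log r = \int_{n-1}^{y (r)} \frac{t - n + 1}{t (n - t)} \, dt, \qquad
   u (z) = \int_1^{|z|^2} y (r) \, dr. \]
The eigenvalues of $dd^c u$ are $y$, with multiplicity $n - 1$, and
$y + r y' = y/(y - n + 1)$. Their reciprocals add up to $1$, so $u$ solves the
equation in $M$.

Near $r = 1$ the difference $y (r) - n + 1$ is comparable to $\sqrt{r - 1}$.
Thus $u$ lies in $C^\infty (M) \cap C^{1,1/2} (\bM)$ but not in $C^2 (\bM)$. By
uniqueness, the problem with the locally constant boundary values of $u$ is not
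solvable. Yet $u$ is a subsolution with these boundary values, and \eqref{null}
is void. The function $a |z|^2 + b$ with the same boundary values has
$a > n - 1$, so even \eqref{cone} holds.

\begin{proposition}
\label{example}
For every $n \geq 3$ there is a domain $M$ with real analytic Levi flat
boundary in a compact complex manifold of dimension $n$, which carries a closed
positive current of bidimension $(1,1)$ that has compact support in $M$ and is
not degenerate.
\end{proposition}

\begin{proof}
Let $\Gamma \subset PSL_2 (\bR)$ be a torsion free cocompact lattice. View
$\bP^3$ as the space of nonzero complex $2 \times 2$ matrices $g = (v_1, v_2)$
up to scale, with $\Gamma$ acting on the left. Let $\Omega$ be the set of $[g]$
for which the real symmetric matrix $\operatorname{Re} (g g^*)$ is positive
definite. Equivalently, the columns $v_1, v_2$ do not both lie in a line
$\ell \in \bR\bP^1 \subset \bP^1$.

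The map $[g] \mapsto [\operatorname{Re} (g g^*)]$ from $\Omega$ to the
hyperbolic plane is $PSL_2 (\bR)$-equivariant and has compact fibers. Hence
$\Gamma$ acts freely, properly and cocompactly on $\Omega$. The quotient is one
of the threefolds studied by Guillot~\cite{Guillot}.

Consider the blow-up
\[ Q = \{(\ell, [v_1, v_2]) \in \bP^1 \times \bP^3 : v_1 \in \ell\}, \]
which is a $\bP^2$-bundle over $\bP^1$. Let $W = Q \cap (\bP^1 \times \Omega)$.
Since $W \to \Omega$ is proper, $W/\Gamma$ is a compact complex threefold. With
$\mathbb{H} \subset \bP^1$ the upper half plane, put
\[ M_3 = (W \cap \{\ell \in \mathbb{H}\})/\Gamma, \qquad
   M = M_3 \times \bP^{n-3}. \]
As $\ell$ is a holomorphic submersion, the boundary $\{\ell \in \bR\bP^1\}$ is
a real analytic Levi flat hypersurface.

On the other hand, $Y_3 = (Q \cap \{\ell \in \mathbb{H}\})/\Gamma$ is a
$\bP^2$-bundle over the compact Riemann surface $\mathbb{H}/\Gamma$, so it is
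projective. It contains $M_3$ as an open subset, and
\[ Y_3 \setminus M_3 = \{(\ell, [0, v_2]) : \ell \in \mathbb{H}, \;
   [v_2] \in \bR\bP^1\}/\Gamma \]
is a compact submanifold of real dimension $3$. Thus $M$ is biholomorphic to
the complement of a compact submanifold $E$ of real dimension $2n - 3$ in a
projective manifold $Y \subset \bP^N$. In particular $M$ is connected.

Let $G$ be the Grassmannian of linear subspaces $L \subset \bP^N$ of complex
codimension $n - 1$. The subspaces meeting $E$ form the image of a compact
manifold of real dimension $\dim_{\bR} G - 1$. So there is a nonzero smooth
density $\nu \geq 0$ on $G$ whose support consists of subspaces disjoint from
$E$.

The average $\int_G [L] \, d\nu (L)$ is a smooth closed positive form on
$\bP^N$. Its restriction $T$ to $Y$ has bidegree $(n-1, n-1)$ and compact
support in $M$. Choose $L_0$ transverse to $Y$ at which $\nu$ is positive, and
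a point $x \in L_0 \cap Y$. As $L$ runs through the subspaces near $L_0$ that
contain $x$, the tangent lines of $L \cap Y$ at $x$ fill an open subset of
$\bP (T_x Y)$. Hence $T$ is strictly positive near $x$.
\end{proof}

\end{document}
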